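\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}
\newcommand{\Qlbar}{\overline{\mathbf Q}_\ell}
\newcommand{\rH}{\mathrm H}
\newcommand{\BB}{\mathbb B}\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbb H}\newcommand{\VV}{\mathbb V}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cT}{\mathcal T}
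\newcommand{\cV}{\mathcal V}
\newcommand{\sx}{\mathsf x}
\newcommand{\wt}{\widetilde}\newcommand{\ov}{\overline}\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Bun}{Bun}\DeclareMathOperator{\Sht}{Sht}
\DeclareMathOperator{\Hk}{Hk}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Fl}{Fl}\DeclareMathOperator{\GL}{GL}

\title{Arithmetic volumes and intersection numbers on moduli stacks of shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng, Yun and Zhang defined the arithmetic volume of a moduli stack of shtukas as a regularized trace, and expressed it through higher derivatives of $L$-functions under a commutativity assumption. We remove that assumption and compute the volume for all coweights and all classes of top degree, allowing inner forms and parahoric level. We then prove that the volume is the actual intersection number whenever the stack is proper. For division algebras, this identifies Chern numbers with higher derivatives of the zeta function of a maximal order.
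\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hirzebruch proportionality for moduli of shtukas}
Hirzebruch's theorem \cite{Hir} computes the Chern numbers of automorphic bundles on a compact Hermitian locally symmetric space. The answer involves a value of the $L$-function of the Gross motive \cite{Gro}. On integral models a first derivative appears; see \cite{KRY} for Shimura curves. Over a function field, shtukas with $r$ legs should produce derivatives of order $r$.

Feng, Yun and Zhang \cite{FYZ} found such a formula. Their stacks are generally not proper, so they define the \emph{arithmetic volume} as a trace on the cohomology of $\Bun_G$. They compute it for everywhere reductive group schemes, minuscule coweights $\mu_j$, and products $\eta_1\cdots\eta_r$ in which $\eta_j$ is a tautological class at the $j$th leg of degree $2(\langle2\rho,\mu_j\rangle+1)$ \cite[Theorems 1.3.8, 5.6.9 and \S7.4]{FYZ}. We call such a product \emph{balanced}. They assume that certain local operators commute, and Feng \cite{Fen} showed that this can fail in type $D_{2m}$. Wang and Wei \cite{WW} extended the formula to arbitrary coweights of split semisimple groups, still for balanced classes and under the commutativity assumption. The volumes of unbalanced classes are determined implicitly, in the split minuscule case, by the phantom tautological ring of \cite[\S8]{FYZ}.

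We give formulas without these restrictions, and we show that the trace is an intersection number when the stack is proper. The latter requires parahoric level, because the basic proper examples come from inner forms with bad reduction.

\subsection{Main results}
Let $X$ be a smooth projective geometrically connected curve of genus $g$ over $k=\mathbf F_q$, with function field $F$. Let $\cG\to X$ be a parahoric group scheme with connected reductive generic fiber $G$. Throughout, we assume that \emph{the quasisplit inner form of $G$ is everywhere unramified}. Thus $\cG$ can be any reductive group scheme, or any parahoric model of an inner form of one.

Put $\cB=\Bun_\cG$. Fix arbitrary dominant coweights $\mu=(\mu_1,\dots,\mu_r)$ and a component $\cB^\omega$ that modifications of type $\mu$ carry to $\cB^{\Fr(\omega)}$. The volume $\vol({}^\omega\Sht^\mu,\theta)$ is defined for every Borel--Moore class $\theta$ of degree $2\dim\cB$ on the Hecke stack (Definition \ref{d:vol}).

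\subsubsection{Balanced classes}
Let $\VV$ be the Gross motive and $\HH$ the part of $\rH^*(X,\VV)[2](1)$ in positive degrees. The places of bad reduction contribute a finite-dimensional graded space $K$, equal to $\Qlbar$ if $\cG$ is reductive. Frobenius acts on both spaces by an operator $\phi$. In \S\ref{ss:local} we attach to $\eta_j$ endomorphisms $\DD_j$ of $\HH$ and $A_j$ of $K$, defined by local integrals.

\begin{theorem}\label{t:bal}
For every balanced class $\eta=\eta_1\cdots\eta_r$,
\begin{equation}\label{e:bal}
\vol({}^\omega\Sht^\mu,\eta)=q^{\dim\cB}\,\frac{\partial^r}{\partial t_1\cdots\partial t_r}\bigg|_{t=0}\frac{\Tr(e^{t_1A_1}\cdots e^{t_rA_r}\phi^{-1}\mid K)}{\det(1-e^{t_1\DD_1}\cdots e^{t_r\DD_r}\phi^{-1}\mid\HH)}.
\end{equation}
\end{theorem}

\begin{exam}
Let $\cG$ be constant, split and semisimple, and write $\zeta_X(s)=Z_X(q^{-s})$. Then $A_j$ is a scalar and $\DD_j$ comes from an endomorphism $\ov\nabla_j$ of $\VV$. The function differentiated in \eqref{e:bal} is
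\[
e^{\sum_jA_jt_j}\prod_d\det\Big(Z_X\big(q^{-d}e^{t_1\ov\nabla_1}\cdots e^{t_r\ov\nabla_r}\big)\ \Big|\ \VV_{2d}\Big).
\]
If the $\ov\nabla_j$ commute, triangularizing them recovers the formulas of \cite{FYZ,WW}.
\end{exam}

\subsubsection{Arbitrary classes}
Let $2d_1,\dots,2d_n$ be the degrees of a homogeneous basis of $\VV$.

\begin{theorem}\label{t:all}
For every $\theta$, the trace defining the volume converges, and is given by the finite formula \eqref{e:finite}. Suppose that $\cG$ is constant, split and semisimple, and that $\theta$ is a product of tautological classes of arbitrary even degrees. Then
\[
\vol({}^\omega\Sht^\mu,\theta)=q^{\dim\cB}\,\mathfrak D\Big(\prod_{a=1}^n\zeta_X(s_a+d_a)\Big)\Big|_{s=0},
\]
where $\mathfrak D$ is a differential operator with constant coefficients, of order at most $r$. It depends only on $q$, $g$ and the local integrals \eqref{e:symbol}.
\end{theorem}

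\subsubsection{Intersection numbers}
The legs lie on a connected cover $Y$ of $X_{\ov k}$ (\S\ref{ss:groups}). For a closed subvariety $Z\subset Y^r$, a subscript $Z$ denotes the part of a stack over $Z$. If ${}^\omega\Sht^\mu_Z$ is proper, intersecting a class $\theta$ on $\Hk^\mu_Z$ with the graph of Frobenius gives a number $\deg(\theta)$.

\begin{theorem}\label{t:proper}
If ${}^\omega\Sht^\mu_Z$ is proper over $\ov k$, then $\deg(\theta)=\vol({}^\omega\Sht^\mu,\theta)$ for every $\theta\in\rH^{\mathrm{BM}}_{2\dim\cB}({}^\omega\Hk^\mu_Z)$. In particular, if ${}^\omega\Sht^\mu$ is proper, then every cohomology class $\eta$ on the Hecke stack of degree $2\dim{}^\omega\Sht^\mu$ satisfies
\[
\int_{{}^\omega\Sht^\mu}\eta=\vol({}^\omega\Sht^\mu,\eta).
\]
\end{theorem}

\subsection{Division algebras}\label{ss:introD}
Let $D$ be a central division algebra of degree $n$ over $F$ that remains a division algebra at each ramified place. Let $\cD$ be a maximal order and $\cG=\cD^\times$. Then $\cB$ classifies locally free $\cD$-modules $\cE$ of rank one, and its components are indexed by $d(\cE)=(\deg\cE-\deg\cD)/n$. Consider shtukas $\cE_0\dashrightarrow\cdots\dashrightarrow\cE_r$ with $d(\cE_0)=d$, in which half of the modifications have type $(0,\dots,0,-1)$ and half have type $(1,0,\dots,0)$. Define a bundle $\cP_j$ of rank $n$ and a number $b_j$ by
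\[
(\cP_j,b_j)=\begin{cases}\big(\cE_{j-1}/\cE_j,\ d(\cE_{j-1})\big)&\text{if }\cE_j\subset\cE_{j-1},\\[2pt] \big((\cE_j/\cE_{j-1})^\vee,\ \frac2n\dim\cB-d(\cE_{j-1})\big)&\text{if }\cE_{j-1}\subset\cE_j.\end{cases}
\]
Choi, Kim and Park \cite{CKP}, extending Lau \cite{Lau}, show that for $r>0$ this stack is proper, including over the ramified places, when
\begin{equation}\label{e:Lau}
\sum_v\{m\operatorname{inv}_v(D)\}>r/2\qquad\text{for all }0<m<n.
\end{equation}
Here $\{\cdot\}$ is the fractional part. The following is a shift of the zeta function of $\cD$, with its pole at $s=0$ removed:
\[
\zeta_\cD^*(s)=(1-q^{-s})\prod_{i=1}^n\zeta_X(s+i)\prod_{v\text{ ramified}}\ \prod_{i=1}^{n-1}(1-q_v^{-s-i}).
\]

\begin{theorem}\label{t:D}
If \eqref{e:Lau} holds, then
\[
\int_{{}^d\Sht^\mu}c_n(\cP_1)\cdots c_n(\cP_r)=q^{\dim\cB}\prod_{j=1}^r\Big(b_j+\frac1{\log q}\frac{d}{ds}\Big)\zeta_\cD^*(s)\Big|_{s=0}.
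\]
Without \eqref{e:Lau}, the same formula gives the arithmetic volume.
\end{theorem}

\subsection{Methods and scope}
The Ran filtration and the passage to associated graded spaces come from \cite[\S5]{FYZ}. The use of local Hecke stacks for general coweights is due to \cite{WW}; we prove locality by Grothendieck--Riemann--Roch, which also works at parahoric places. For Theorem \ref{t:proper}, both the trace and the degree annihilate the relations underlying the phantom tautological ring. Modulo these relations, we replace any class by classes of zero-dimensional loci. Their degrees are computed from the mass formula of Gaitsgory and Lurie \cite{GL}.

We do not treat groups whose quasisplit form is ramified. For non-proper stacks, we do not identify the volume with an intersection number on a compactification.

\section{Notation}

\subsection{Cohomology}
Stacks are base changed to $\ov k$ unless stated otherwise, and $\rH^*$ has coefficients in $\Qlbar$. We usually omit Tate twists. For a stack defined over $k$, let $\Fr$ be its Frobenius endomorphism and $\phi=\Fr^*$. Traces and determinants on graded spaces are alternating, and $\Sym$ is graded commutative. Convergence refers to a fixed embedding $\Qlbar\hookrightarrow\mathbf C$. Points of groupoids are counted with weight $1/\#\mathrm{Aut}$.

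\subsection{Group schemes}\label{ss:groups}
Choose a finite \'etale Galois cover $X'\to X$ over $k$, with group $\Sigma$, over which $G$ becomes an inner form of a split group $G_0$. Fix a geometric component $Y$ of $X'$. By Steinberg's theorem, $G$ splits over $\ov k(Y)$. Let $T_0\subset G_0$ be a maximal torus, $W$ the Weyl group, $R=\rH^*(\BB T_0)$, and $\VV=R^W_+/(R^W_+)^2$. The group $\Sigma$ acts on $\VV$.

Let $S\subset X(\ov k)$ be the set where $\cG$ is not reductive. For $x\in X(\ov k)$, the ring $R_x=\rH^*(\BB\cG_x)$ is the ring of invariants of a reflection subgroup of $W$. It is a polynomial ring, free of finite rank over its subring $R^W$. Put
\[
K_x=R_x/(R^W_+),\qquad K=\bigotimes_{x\in S}K_x .
\]

\subsection{Hecke stacks and volumes}
For a dominant coweight $\mu$, let $\Gr^\mu\to Y$ be the closure of the generic Schubert variety in the Beilinson--Drinfeld Grassmannian of $\cG$. It is flat and projective \cite{Ric}, with connected fibers of dimension $D_\mu=\langle2\rho,\mu\rangle$. Signs are as in \cite[\S3.1]{FYZ}. For a sufficiently large jet group $L_m\cG\to Y$, put
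\[
\pi:\cL^\mu=[L_m\cG\backslash\Gr^\mu]\longrightarrow\BB L_m\cG .
\]
The target has the same cohomology as $\BB\cG_Y$. The Hecke stack $\Hk^\mu$ is the pullback of $\cL^\mu$ to $Y\times\cB$. A \emph{tautological class} of degree $i$ is an element of $\rH^{i-2D_\mu}(\cL^\mu,\pi^!\Qlbar)$. Each element of $\rH^i(\cL^\mu)$ gives one, by capping with the fundamental class. For split $\cG$ and minuscule $\mu$, these are the classes in $\rH^i(X\times\BB P_\mu)$ used in \cite{FYZ}.

For a sequence $\mu$, the iterated stack $\Hk^\mu$ has maps $h_0,\dots,h_r$ to $\cB$ and legs $p_1,\dots,p_r$ to $Y$. Let ${}^\omega\Hk^\mu=h_0^{-1}(\cB^\omega)$, and let ${}^\omega\Sht^\mu$ be its fiber product with the graph of $\Fr$ along $(h_0,h_r)$. Write $H^\omega=\rH^*(\cB^\omega)$. For a locally closed substack $C\subset{}^\omega\Hk^\mu$, put
\[
M^i(C)=\rH^i(C,h_0^!\Qlbar)=\rH^{\mathrm{BM}}_{2\dim\cB-i}(C).
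\]
If $C$ is closed, a class $\theta\in M^i(C)$ defines an operator $\Gamma_\theta(a)=h_{0*}(\theta\cdot h_r^*a)$ of degree $i$ from $H^{\Fr(\omega)}$ to $H^\omega$.

\begin{defn}\label{d:vol}
For $\theta\in M^0(C)$, set $\vol({}^\omega\Sht^\mu,\theta)=q^{\dim\cB}\Tr(\Gamma_\theta\phi^{-1}\mid H^\omega)$.
\end{defn}

This agrees with the definition in \cite{FYZ} by Poincar\'e duality \cite[Lemma 5.5.2]{FYZ}. We abbreviate it to $\vol(\theta)$. A product $\eta=\eta_1\cdots\eta_r$ of tautological classes of total degree $2\sum_j(D_{\mu_j}+1)$ lies in $M^0$, and $\Gamma_\eta=\Gamma_{\eta_1}\circ\cdots\circ\Gamma_{\eta_r}$.

\section{The Atiyah--Bott formula at parahoric level}

\subsection{Generators}
By a representation we mean a vector bundle on $\BB\cG_{X'}$. Every representation of the generic fiber extends to one \cite{Ser}, and a multiple of each irreducible representation of $G_0$ is defined over $k(X')$. We can therefore choose, linearly and $\Sigma$-equivariantly in $f\in\VV_{2d}$, a formal combination $\cV_f$ of representations defined over $k$ such that $\wt f=\ch_d(\cV_f)$ generically lifts $f$ to $R^W$. For $d>1$ we take these generic lifts from the adjoint group. They identify $R^W$ with $\Sym\VV$, and $f\mapsto\wt f$ extends to a ring homomorphism $\psi\mapsto\wt\psi$ on $R^W$.

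Call a class on $\BB\cG_Y$ \emph{vertical} if it is supported on finitely many fibers. Such a class is a sum of Gysin images of elements of the rings $R_x$, and is killed by $\rH^{>0}(Y)$. Over an affine open where $\cG$ is reductive, the even cohomology is $R^W$. Hence every even class is $\wt\psi$ plus a vertical class. We call $\psi$ its \emph{generic value}.

For $u\in\rH^*(\BB\cG_{X'})$ put $I(u)=\int_{X'}\ev^*u\in\rH^{*-2}(\cB)$, where $\ev$ classifies the universal bundle. Classes over $Y$ are extended by zero. Let $\HH_c$ be the part of $(\rH^{2-c}(X')\ot\VV)^\Sigma[2]$ in positive degrees, and put
\[
\HH=\HH_0\oplus\HH_1\oplus\HH_2,\qquad P=\Sym\HH .
\]
Let $\phi$ act on $\zeta\ot f$, for $f\in\VV_{2d}$, by $q^{d-1}\phi(\zeta)\ot f$. This action is semisimple and pure, by Weil. For $u=\sum\zeta\ot f\in\HH$ set $\sx_u=|\Sigma|^{-1}I(\sum\zeta\wt f)$. Then $\phi(\sx_u)=\sx_{\phi u}$. With $\Nm=\sum_{\gamma\in\Sigma}\gamma$, we have $I(\zeta\wt f)=\sx_{\Nm(\zeta\ot f)}$ in positive degrees.

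Lift the $K_x$ to graded subspaces of the $R_x$, compatibly with $\phi$. This is possible since a power of $\phi$ is scalar in each degree. Restriction of bundles to $S$ then maps $K$ to $H^\omega$.

\subsection{The formula}

\begin{prop}\label{p:AB}
Multiplication $P\ot K\to H^\omega$ is an isomorphism for each $\omega$, compatible with $\phi$.
\end{prop}

\begin{proof}
Compatibility with $\phi$ holds by construction, so we work over $\ov k$. The image $\Fil_0$ of $\Sym(\HH_0)\ot K$ is the subring generated by the images of all the $R_x$. Indeed $R_x=R^W\cdot K_x$, and the restrictions of the $\wt f$ to points of $X'$ span the image of $\HH_0$. Adding vertical classes to the $\wt f$ does not change $\sx_u$ for $u\in\HH_0\oplus\HH_1$, and changes it by an element of $\Fil_0$ for $u\in\HH_2$. So surjectivity is independent of such changes and of the lifts of the $K_x$. By counting dimensions, so is bijectivity.

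Let $\cI\to\cG$ be an Iwahori refinement along $S$. Then $\Bun_\cI\to\cB$ is a bundle of flag varieties. By Leray--Hirsch, $\rH^*(\Bun^\omega_\cI)=H^\omega\ot\bigotimes_xK'_x$, where $K'_x$ is spanned by a basis of $R$ over $R_x$. The assertions for $\cG$ and $\cI$ are therefore equivalent. Over $\ov k$, the group $G$ is locally split, so $\cI$ also refines a group scheme that is reductive everywhere. For such a group scheme, \cite[Theorem 4.2.8]{FYZ} states that the $\sx_u$ freely generate the cohomology of each component.
\end{proof}

We identify $H^\omega$ with $P\ot K$. Give $\HH_c$ \emph{Ran degree} $c$ and $K$ Ran degree $0$, and let $\Fil_c$ be the span of elements of Ran degree at most $c$. This filtration is multiplicative. Let $P_+$ be the augmentation ideal of $P$.

\begin{lemma}\label{l:Ran}
Let $\zeta\in\rH^i(Y)$, and let $u\in\rH^{2d}(\BB\cG_Y)$ have generic value $\psi$. Then $I(\zeta u)\in\Fil_{2-i}$. If $d>0$ and $i+2d>2$, then
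\[
I(\zeta u)\equiv\sx_{\Nm(\zeta\ot\ov\psi)}\pmod{\Fil_{1-i}+P_+^2},
\]
where $\ov\psi$ is the image of $\psi$ in $\VV$. If $u$ is vertical, then $I(u)\in\Fil_0$.
\end{lemma}

\begin{proof}
The last assertion follows from the description of $\Fil_0$, and reduces the others to $u=\wt\psi$. In the K\"unneth decomposition of $\ev^*\wt f$, the coefficient of a class in $\rH^c(X')$ lies in $\HH_c$, or is a constant; the latter occurs only for $c=|f|=2$. So a monomial of length $s$ in the $\wt f$ contributes products of $s$ generators of total Ran degree $2-i$, and terms of lower Ran degree.
\end{proof}

\section{Characteristic classes under modification}

\subsection{Locality}
In the next lemma there is one leg $p$. We use the same notation for a class on $\cL^\mu$ and its pullback to $\Hk^\mu$.

\begin{lemma}\label{l:loc}
\begin{enumerate}
\item There are classes $\delta(f)\in\rH^{|f|-2}(\cL^\mu)$, linear in $f\in\VV$, such that
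\[
h_1^*\sx_u-h_0^*\sx_u=\sum p^*\zeta\cdot\delta(f)\qquad\text{for }u=\sum\zeta\ot f\in\HH .
\]
Over a point outside $S$, the restriction of $\delta(f)$ to the $T_0$-fixed point $\lambda$ is $\partial_\lambda f$.
\item For $a\in R_x$, the difference $h_1^*a-h_0^*a$ comes from a class $\epsilon(a)$ on $\cL^\mu$ supported on the fibers over $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
A representation $\cV$ gives bundles $\cV_0,\cV_1$ on $X'\times\Hk^\mu$, identified outside the disjoint graphs of the maps $\gamma p$, $\gamma\in\Sigma$. Let $i$ be the inclusion of the graph $\Gamma$ of $p$. Let $\cV'_1$ agree with $\cV_1$ near $\Gamma$ and with $\cV_0$ elsewhere. For $m\gg0$, the direct image on $\Hk^\mu$ of
\[
[\cV_1'/\cV_0(-m\Gamma)]-[\cV_0/\cV_0(-m\Gamma)]
\]
is a virtual vector bundle $\cQ_\cV$. It depends only on jets at the leg, so it comes from $\cL^\mu$.

Since $i$ is a section of a smooth curve, purity gives $\ch\cV'_1-\ch\cV_0=i_*\delta_\cV$ for a unique class $\delta_\cV$. Apply Grothendieck--Riemann--Roch along $Y$, in the form pulled back from the moduli of vector bundles on $Y$. It gives
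\[
\delta_\cV=\ch(\cQ_\cV)\cdot p^*\mathrm{td}(Y)^{-1}.
\]
For $f\in\VV_{2d}$, define $\delta(f)$ as the component of degree $2d-2$ of the right side for $\cV=\cV_f$. The class $\ch\cV_1-\ch\cV_0$ is the sum of the analogous differences for the $|\Sigma|$ graphs. As $u$ is invariant, they contribute equally to $h_1^*\sx_u-h_0^*\sx_u$. This proves the formula. At $\lambda$ we have $\ch\cQ_\cV=\sum_\chi\langle\chi,\lambda\rangle e^\chi=\partial_\lambda\ch\cV$, the sum being over the weights of $\cV$.

For (2), we may take $a$ to be a component of the Chern character of a representation of $\cG_x$. Write that representation as $\cV/\cV'$, for vector bundles $\cV'\subset\cV$ on $\BB\cG$ that agree outside $x$ \cite{Ser}. Then $h_1^*a-h_0^*a$ is a component of $\ch\cQ_\cV-\ch\cQ_{\cV'}$, which vanishes outside the fibers over $x$.
\end{proof}

On an iterated Hecke stack, write $\delta_j(f)$ for the class at the $j$th leg.

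\begin{lemma}\label{l:int}
Each $\delta_j(f)$ is integral over $h_0^*\Fil_0$.
\end{lemma}

\begin{proof}
Let $\cV$ be a faithful representation. Its jet bundle defines a representable morphism of finite type from $\cL^{\mu_j}$ to some $\BB\GL_N$. By the Leray spectral sequence, $\rH^*(\cL^{\mu_j})$ is finite over the ring generated by the Chern classes of this bundle. Work on $\Hk^\mu$ modulo the nilpotent ideal generated by $\rH^{>0}(Y^r)$. There these Chern classes are polynomials in those of the bundle associated with $\cV$ and $h_{j-1}$, restricted to a fixed point outside $S$. So they lie in $h_{j-1}^*\Sym(\HH_0)$, which is congruent to $h_0^*\Sym(\HH_0)$ by Lemma \ref{l:loc}(1). Integrality modulo a nilpotent ideal implies integrality.
\end{proof}

\subsection{Local operators}\label{ss:local}
Let $\eta$ be a tautological class of degree $2(D_\mu+1)$ at one leg. For $f\in\VV$, let $\ov\nabla_\eta f$ be the image in $\VV$ of the generic value of $\pi_*(\eta\,\delta(f))$. For minuscule $\mu$ this is the operator of \cite[\S5.3]{FYZ}, by Lemma \ref{l:loc}(1). Define $\DD_\eta\in\End(\HH)$ by
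\[
\DD_\eta\Big(\sum\zeta\ot f\Big)=\Nm\Big(\sum\zeta|_Y\ot\ov\nabla_\eta f\Big).
\]
For $a\in K_x$, the class $I(\pi_*(\eta\,\epsilon(a)))$ lies in the image of $R_x$. Its reduction modulo $P_+$ is an element $A_{\eta,x}(a)$ of $K_x$. The class $\Gamma_\eta(1)=I(\pi_*\eta)$ is constant on each component of $\cB$. Put
\[
A_\eta=\Gamma_\eta(1)+\sum_{x\in S}A_{\eta,x}\in\End(K).
\]
In Theorem \ref{t:bal}, $\DD_j=\DD_{\eta_j}$ and $A_j=A_{\eta_j}$, with the constant evaluated on the component containing the image of $h_{j-1}$.

\section{Calculation of the arithmetic volume}

\subsection{A finite formula}
Choose a basis $\sx_1,\sx_2,\dots$ of $\HH$ consisting of $\phi$-eigenvectors, homogeneous for both gradings. The eigenvalues $\kappa_a$ have absolute value greater than $1$. Let $\sx^\alpha$ denote the ordered monomials, with $\alpha_a\le1$ for odd $\sx_a$. Put $\Delta_a=h_r^*\sx_a-h_0^*\sx_a$ and $L^*=\det(1-\phi^{-1}\mid\HH)^{-1}$.

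Fix $\theta\in M^0({}^\omega\Hk^\mu)$. Define $B_\alpha\in\End(K)$ by letting $B_\alpha(b)$ be the coefficient of $\sx^\alpha$ in $h_{0*}(\theta\,\Delta^\alpha\,h_r^*b)\in P\ot K$.

\begin{prop}\label{p:finite}
Only finitely many $B_\alpha$ are nonzero. The series defining $\vol(\theta)$ converges absolutely, and
\begin{equation}\label{e:finite}
\vol(\theta)=q^{\dim\cB}L^*\sum_\alpha(-1)^{|\sx^\alpha|}\frac{\Tr(B_\alpha\phi^{-1}\mid K)}{\prod_a(\kappa_a-1)^{\alpha_a}} .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{l:loc}(1), $\Delta^\alpha=0$ if $\sx^\alpha$ has more than $2r$ factors from $\HH_0\oplus\HH_1$. By Lemma \ref{l:int}, the $\delta_j(f)$ and $\rH^*(Y^r)$ generate a finite algebra over $h_0^*\Fil_0$. So all the classes $h_{0*}(\theta\Delta^\alpha h_r^*b)$ lie in one finitely generated $\Fil_0$-module, hence in one $\Fil_c$. This bounds the number of factors from $\HH_2$ when $B_\alpha\ne0$.

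Expand $h_r^*\sx^\beta=(h_0^*\sx+\Delta)^\beta$. The diagonal block of $\Gamma_\theta$ on $\sx^\beta\ot K$ is $\sum_\alpha\binom\beta\alpha B_\alpha$: the sign from reordering odd variables occurs twice and cancels. These blocks grow polynomially in $\beta$, which gives absolute convergence. We now sum over $\beta$, one generator at a time. An even generator gives
\[
\sum_{\beta\ge0}\binom\beta\alpha\kappa^{-\beta}=(1-\kappa^{-1})^{-1}(\kappa-1)^{-\alpha},
\]
and an odd generator gives
\[
\sum_{\beta=0}^1\binom\beta\alpha(-\kappa)^{-\beta}=(1-\kappa^{-1})(-1)^\alpha(\kappa-1)^{-\alpha}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:bal}}
Bigrade $P\ot K$ by the Ran degree $c$ and the polynomial degree $m$ in $P$. Call an operator \emph{triangular} if it sends bidegree $(c,m)$ to bidegrees $(c',m')$ with $c'<c$, or with $c'=c$ and $m'\ge m$.

\begin{lemma}\label{l:tri}
For $\eta$ as in \S\ref{ss:local}, the operator $\Gamma_\eta$ is triangular. Its part preserving the bidegree is $\DD_\eta^{\mathrm{der}}\ot1+1\ot A_\eta$, where $\DD^{\mathrm{der}}_\eta$ is the derivation of $P$ extending $\DD_\eta$.
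\end{lemma}

\begin{proof}
Take generators $u_i\in\HH_{c_i}$ and $b=\prod_xb_x\in K$. Classes supported over different points have product zero, so
\[
h_1^*b=h_0^*b+\sum_x\epsilon(b_x)\prod_{x'\ne x}h_0^*b_{x'} .
\]
Write $\Delta_J=\prod_{i\in J}(h_1^*\sx_{u_i}-h_0^*\sx_{u_i})$. Then
\[
\Gamma_\eta(\sx_{u_1}\cdots\sx_{u_m}b)=\sum_{J\subset\{1,\dots,m\}}\pm\prod_{i\notin J}\sx_{u_i}\cdot h_{0*}(\eta\,\Delta_J\,h_1^*b).
\]
The term $J=\varnothing$ is $\sx_{u_1}\cdots\sx_{u_m}\Gamma_\eta(b)$. Here $\Gamma_\eta(b)$ lies in $\Fil_0$ and reduces to $A_\eta(b)$ modulo $P_+$.

Let $J\neq\varnothing$. By Lemma \ref{l:loc}, $\Delta_J$ is a sum of products of an even class on $\cL^\mu$ with a class on $Y$ of degree $\sum_J(2-c_i)$. A term $h_{0*}(\eta\Delta_J\epsilon(b_x))$ therefore vanishes unless $c_i=2$ for all $i\in J$, and then it lies in $\Fil_0$. Such terms lower the Ran degree.

It remains to consider $h_{0*}(\eta\Delta_J)\,b$. By Lemma \ref{l:Ran}, $h_{0*}(\eta\Delta_J)$ has Ran degree at most $\sum_Jc_i-2|J|+2$. So the Ran degree drops when $|J|\ge2$. For $J=\{i\}$, the same lemma gives $h_{0*}(\eta\Delta_J)\equiv\sx_{\DD_\eta u_i}$ modulo $\Fil_{c_i-1}+P_+^2$.
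\end{proof}

The operator $\phi$ preserves the bigrading, and each cohomological degree is finite-dimensional. So the trace of $\Gamma_{\eta_1}\cdots\Gamma_{\eta_r}\phi^{-1}$ is unchanged if we replace each factor by the operator in Lemma \ref{l:tri}. The resulting product is the derivative $\partial_{t_1}\cdots\partial_{t_r}$ at $t=0$ of
\[
\Sym(e^{t_1\DD_1}\cdots e^{t_r\DD_r}\phi^{-1})\ot e^{t_1A_1}\cdots e^{t_rA_r}\phi^{-1}.
\]
For small $t$, the eigenvalues of $e^{t_1\DD_1}\cdots e^{t_r\DD_r}\phi^{-1}$ have absolute value less than $1$. The trace of the displayed operator then converges locally uniformly to the quotient in \eqref{e:bal}, and can be differentiated term by term. \qed

\subsection{A local formula for unbalanced classes}
Let $\cG$ be constant, split and semisimple, so that $Y=X$ and $K=\Qlbar$. Take a homogeneous basis $f_1,\dots,f_n$ of $\VV$, with the $\cV_{f_a}$ pulled back from $\BB G$. Then $\rH^*(\BB\cG)=\rH^*(X)[c_1,\dots,c_n]$ with $c_a=\wt f_a$. For a tautological class $\eta_j$ of any degree, put
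\begin{equation}\label{e:symbol}
\Psi_j(c,v)=\pi_*\Big(\eta_j\exp\sum_av_a\delta(f_a)\Big)\in\rH^*(X)[c][[v]] .
\end{equation}
Let $[\Delta]\in\rH^2(X\times X)$ be the diagonal class. As in \cite[\S8.1]{FYZ}, set $\Xi_d=(1\ot(q^{d-1}\phi-1)^{-1})[\Delta]$. A subscript $ij$ denotes pullback along the projections $(\mathrm{pr}_i,\mathrm{pr}_j)$ from $X^r$. Define
\[
\Xi^a_{ij}=\begin{cases}[\Xi_{d_a}]_{ij}&i\le j,\\ [\Xi_{d_a}]_{ij}+[\Delta]_{ij}&i>j.\end{cases}
\]

\begin{prop}\label{p:Wick}
If $\eta=\eta_1\cdots\eta_r\in M^0$, then
\begin{equation}\label{e:Wick}
\vol(\eta)=q^{\dim\cB}L^*\int_{X^r}\exp\Big(\sum_{i,j,a}\Xi^a_{ij}\frac{\partial^2}{\partial c_{ia}\partial v_{ja}}\Big)\prod_{j=1}^r\Psi_j(c_j,v_j)\bigg|_{c=v=0},
\end{equation}
where the $j$th factor uses the $j$th copy of $X$ and its own variables $c_{ja},v_{ja}$.
\end{prop}

\begin{proof}
This is a form of Wick's theorem. Let $\mathsf c_a$ be multiplication by $\ev^*\wt f_a\in\rH^*(X)\ot P$. Let $\mathsf v_a:P\to\rH^*(X)\ot P$ be the derivation sending $\sx_{\zeta\ot f_b}$ to $\zeta$ if $b=a$, and to $0$ otherwise. Lemma \ref{l:loc}(1) and Taylor's formula give $\Gamma_{\eta_j}=\int_X\Psi_j(\mathsf c,\mathsf v)$, with each $\mathsf v$ placed to the right of each $\mathsf c$. Using superscripts for the copies of $X$, the only nonzero commutators are $[\mathsf v_a^j,\mathsf c_a^i]=[\Delta]_{ij}$.

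Write an operator on $P$ as $\sum_\alpha\gamma_\alpha(\sx)\partial^\alpha/\alpha!$, where $\partial^\alpha\sx^\alpha=\alpha!$. Let $\langle\,\cdot\,\rangle$ be the sum in \eqref{e:finite}, formed with $B_\alpha$ the coefficient of $\sx^\alpha$ in $\gamma_\alpha$. For formal variables $y,z$, computing one generator at a time gives
\[
\Big\langle e^{\sum y_{ia}\mathsf c_a^i}\,e^{\sum z_{ja}\mathsf v_a^j}\Big\rangle=\exp\sum_{i,j,a}y_{ia}z_{ja}[\Xi_{d_a}]_{ij}.
\]
Moving $\mathsf v^j$ to the right of $\mathsf c^i$ for $i>j$ contributes the factor $\exp\sum_{i>j,\,a}y_{ia}z_{ja}[\Delta]_{ij}$. This proves \eqref{e:Wick} for $\Psi_j=\exp\sum_a(y_{ja}c_a+z_{ja}v_a)$, hence for all monomials. Monomials of total degree greater than $r$ in $v$ contribute zero to every $B_\alpha$, since $\rH^{>2r}(X^r)=0$. So the formula extends to power series.
\end{proof}

\subsubsection{Completion of the proof of Theorem \ref{t:all}}
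If the $\eta_j$ are even, the coefficients of $\Psi_j$ lie in $\rH^0(X)\oplus\rH^2(X)$. Each term of \eqref{e:Wick} defines a graph on $\{1,\dots,r\}$, with one edge for each $\Xi^a_{ij}$. For degree reasons the term vanishes unless each component is a tree carrying one point class, or has exactly one cycle and no point class. Integrating out a leaf gives a rational function of $q$. A cycle of length $l$ gives the trace on $\rH^*(X)$ of a product of $l$ operators. Each is $(q^{d-1}\phi-1)^{-1}$ or its adjoint $(q^d\phi^{-1}-1)^{-1}$, possibly plus $1$. By partial fractions and duality, this trace is a linear combination of $2-2g$ and the numbers
\[
\Big(z\frac{d}{dz}\Big)^m\log Z_X(z)\Big|_{z=q^{-d}},\qquad 1\le m\le l .
\]
Let $P_X$ be the numerator of $Z_X$, and give $y_{d,m}=P_X^{(m)}(q^{-d})/P_X(q^{-d})$ weight $m\geq1$. The integral in \eqref{e:Wick} is thus a polynomial $\Pi$ in $g$ and the $y_{d,m}$, of weight at most $r$. Its coefficients depend only on $q$ and the $\Psi_j$.

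The equality of $\Pi$ with the sum in \eqref{e:finite} is formal. It holds for every $g$ and for indeterminate eigenvalues $\alpha_1,q/\alpha_1,\dots,\alpha_g,q/\alpha_g$ on $\rH^1(X)$. Each odd generator occurs at most once in $\sx^\alpha$, so $\Pi\cdot\prod_aP_X(q^{-d_a})$ has no poles as a function of $P_X$. Now $P_X(z)=z^gQ(z^{-1}+qz)$ with $Q$ an arbitrary monic polynomial of degree $g$. For large $g$, the $r$-jets of $P_X$ at the points $q^{-d}$ are therefore independent. It follows that $\Pi$ has degree at most $\dim\VV_{2d}$ in the variables $y_{d,\bullet}$, for each $d$. This holds for all large $g$, hence identically in $g$.

Each monomial of $\Pi$, multiplied by $\prod_aP_X(q^{-d_a})$, is consequently a partial derivative of $\prod_aP_X(z_a)$ of order at most $r$, evaluated at $z_a=q^{-d_a}$. Since $L^*=\prod_a\zeta_X(d_a)$ and $P_X/Z_X$ depends only on $q$, the Leibniz rule gives $\mathfrak D$. \qed

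\section{Intersection numbers on proper moduli of shtukas}

\subsection{The degree}
Put $C={}^\omega\Hk^\mu_Z$ and assume that ${}^\omega\Sht^\mu_Z$ is proper. Refined pullback along $(\mathrm{id},\Fr):\cB\to\cB\times\cB$ sends $M^0(C)$ to $\rH_0^{\mathrm{BM}}({}^\omega\Sht^\mu_Z)$. Taking degrees defines $\deg$. Refined pullback commutes with cap products and with proper pushforward. Since $d\Fr=0$, the intersection is transverse wherever $h_r$ is smooth. This applies to each stratum of \S\ref{ss:strata}. For $Z=Y^r$, the fundamental class of $C$ therefore pulls back to that of ${}^\omega\Sht^\mu$, and the second assertion of Theorem \ref{t:proper} follows from the first.

\begin{lemma}\label{l:rel}
Both $\deg$ and $\vol$ vanish on $(h_r^*a-h_0^*\phi a)\,m$, for $a\in H^{\Fr(\omega)}$ homogeneous and $m\in M^{-|a|}(C)$.
\end{lemma}

\begin{proof}
On the stack of shtukas $h_r=\Fr\circ h_0$, which gives the claim for $\deg$. For $\vol$, we argue as in \cite[\S8.4]{FYZ}. The two terms give the operators $(-1)^{|a|}(\Gamma_m\phi^{-1})\circ\phi(a)$ and $\phi(a)\circ(\Gamma_m\phi^{-1})$. Their alternating traces converge by Proposition \ref{p:finite}, and are equal by cyclicity.
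\end{proof}

\subsection{A mass formula}
Let $\cI$ be a group scheme satisfying our standing assumptions, which is Iwahori along a nonempty $\Fr$-stable finite set $S'$. For $x\in S'$, let $\Omega_x\cong\pi_1(G)$ be the normalizer of the Iwahori subgroup modulo that subgroup. An element $\tau\in\prod_x\Omega_x$ gives an automorphism of $\BB\cI$ over $X$ that is the identity outside $S'$. It therefore acts on $\Bun_\cI$. Put $\Phi=\tau^{-1}\Fr$.

\begin{prop}\label{p:mass}
If $\Phi$ preserves the component $\Bun_\cI^\omega$, then
\[
\#\Fix(\Phi\mid\Bun^\omega_\cI)=q^{\dim\Bun_\cI}\Tr\big((\Phi^*)^{-1}\mid\rH^*(\Bun_\cI^\omega)\big)\ne0 .
\]
\end{prop}

We use three results about semisimple simply connected groups.
\begin{enumerate}
\item[(a)] If $\cI'\to X$ is smooth and affine, with connected fibers and with such a generic fiber, then $\#\Bun_{\cI'}(k)=q^{\dim\Bun_{\cI'}}\Tr(\phi^{-1}\mid\rH^*(\Bun_{\cI'}))$ \cite[Chapter 5]{GL}.
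\item[(b)] A gerbe over $F$ that is locally the classifying stack of such a group is neutral (Douai \cite{Dou}; see \cite[\S5]{GA}).
\item[(c)] Torsors under such a group over a completion $F_v$ are trivial \cite{BT}.
\end{enumerate}

\begin{proof}
The classes $\tau^*\wt f-\wt f$ are vertical, so $\tau^*$ fixes each $\sx_u$ modulo lower Ran degree. By Proposition \ref{p:AB}, the right side equals
\[
\mathfrak m(\cI)=q^{\dim\Bun_\cI}\cdot L^*\cdot\Tr((\Phi^*)^{-1}\mid K).
\]
The last factor is the ratio of the traces on the polynomial rings $\bigotimes_xR_x$ and $\bigotimes_xR^W$, so it is nonzero. It is unchanged by central extensions and by passage to the derived group. The first two factors are multiplicative in the exact sequences below. For a torus, the components are of finite type and $\Phi$ is conjugate to $\Fr$ on the neutral component, by Lang's theorem. The formula then follows from \cite{Beh}. Recall also that $\pi_0(\Bun_\cI)$ is the group of coinvariants of $\pi_1(G)$ under the stabilizer of $Y$ in $\Sigma$ \cite{Hei}.

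\emph{Step 1: $G_{\mathrm{der}}$ is simply connected.} Let $\cA=\cI/\cI_{\mathrm{der}}$, a torus over $X$. The map $\Bun_\cI\to\Bun_\cA$ commutes with $\Phi$ and is bijective on components. Let $\cE$ be a fixed point in the image component. The fiber over $\cE$ is the stack of sections of the gerbe $\mathfrak G=\BB\cI\times_{\BB\cA,\cE}X_{\ov k}$, which is locally $\BB\cI_{\mathrm{der}}$.

The action of $\Phi$ descends $\mathfrak G$ to $X$. To see continuity, note that each $\Omega_x$ is finite modulo the connected center. So a power of $\Phi$ is a power of $\Fr$ twisted by a central torsor. On $\mathfrak G$, this is a torsor under the finite center of $\cI_{\mathrm{der}}$. The torsor and the ambiguity in trivializing its powers have finite order, so a further power of $\Phi$ is untwisted.

By (b), the descended gerbe has a section over a dense open subset of $X$. It has a section over each completed local ring, by Lang's theorem and smoothness. By (c) these sections can be glued. Hence $\mathfrak G=\BB\cI'$ for a parahoric model $\cI'$ over $X$ of an inner form of $G_{\mathrm{der}}$. The maps $\mathfrak G_x\to\BB\cI_x$ identify the spaces $K$ for $\cI'$ and $\cI$, matching $\phi$ with $\Phi^*$. By (a) and Proposition \ref{p:AB}, the fiber has $\mathfrak m(\cI)/\mathfrak m(\cA)$ fixed points. Summing over $\cE$ proves the formula.

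\emph{Step 2: the general case.} Choose a $z$-extension $\wt G$ of $G$, with simply connected derived group and with kernel a torus induced from $X'$. Since all groups split locally over $\ov k$, it extends to a central extension $1\to\cT\to\wt\cI\to\cI\to1$. By Tsen's theorem, $\Bun_{\wt\cI}\to\Bun_\cI$ is a $\Bun_\cT$-torsor. The map $\pi_0(\Bun_\cT)\to\pi_0(\Bun_{\wt\cI})$ is injective, because it is so rationally and its source is torsion-free. Thus each component $\wt\omega$ over $\omega$ is a $\Bun^0_\cT$-torsor over $\Bun_\cI^\omega$. Cocharacters of $\cT$ at one point of $S'$ surject onto $\pi_0(\Bun_\cT)$, so we can lift $\tau$ in such a way that the lift of $\Phi$ preserves $\wt\omega$. By Lang's theorem, passing to this torsor multiplies the number of fixed points by $\#\Bun^0_\cT(k)=\mathfrak m(\cT)$. Since $\mathfrak m(\wt\cI)=\mathfrak m(\cT)\mathfrak m(\cI)$, Step 1 concludes the proof.
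\end{proof}

\subsection{Test classes}
Let $y=(y_1,\dots,y_r)\in Z$. Each fiber $\Gr^{\mu_j}_{y_j}$ is connected, so it has a unique closed orbit under the positive loop group. That orbit contains a point given by an element $\tau_j$ of length zero. Let $C_y^{\min}\subset C$ be the closed substack where the legs are $y$ and each modification lies in the closed orbit.

\begin{lemma}\label{l:test}
There is a class $\theta_y\in M^0(C_y^{\min})$ with $\deg(\theta_y)=\vol(\theta_y)\ne0$.
\end{lemma}

\begin{proof}
Choose a nonempty $\Fr$-stable finite set $S'$ containing the images of the $y_j$, and an Iwahori refinement $\cI$ of $\cG$ along $S'$ defined over $k$. Let $\varpi:\Bun_\cI\to\cB$ be the resulting flag bundle, of relative dimension $e$. Put $\tau=\tau_r\cdots\tau_1$. Applying the $\tau_j$ successively defines a proper map
\[
s:\Bun_\cI^\omega\to C_y^{\min},\qquad h_0s=\varpi,\quad h_rs=\varpi\tau .
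\]
Choose a homogeneous basis $\{a_i\}$ of $\rH^*(\Bun_\cI^{\Fr(\omega)})$ over $H^{\Fr(\omega)}$, consisting of even classes. Let $\{a^i\}$ be the dual basis under $\varpi_*$. Then $\sum_i a^i\ot a_i$ is the class of the relative diagonal. Set
\[
\theta_y=s_*\sum_i\phi(a^i)\,\tau^*(a_i).
\]

The stack $\mathcal S$ of points $b\in\Bun_\cI^\omega$ with an isomorphism $\varpi\tau(b)\cong\Fr\varpi(b)$ is proper. It is a transverse intersection, smooth of dimension $e$. The map $(\Fr,\tau):\mathcal S\to\Bun_\cI\times_\cB\Bun_\cI$ meets the relative diagonal transversely in $\Fix(\Phi)$, where $\Phi=\tau^{-1}\Fr$. Therefore $\deg(\theta_y)=\#\Fix(\Phi\mid\Bun_\cI^\omega)$.

On the other hand, $\phi^{-1}\varpi_*=q^e\varpi_*\phi^{-1}$ gives
\[
\phi^{-1}\Gamma_{\theta_y}(a)=q^e\sum_i\varpi_*\big(a^i\cdot\phi^{-1}\tau^*(a_i\,\varpi^*a)\big).
\]
The summands are the diagonal blocks of $\phi^{-1}\tau^*$ in the basis $\{a_i\}$. Hence $\vol(\theta_y)=q^{\dim\Bun_\cI}\Tr(\tau^*\phi^{-1})$. As $\tau^*\phi^{-1}=(\Phi^*)^{-1}$, Proposition \ref{p:mass} applies.
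\end{proof}

\subsection{Stratification}\label{ss:strata}
Stratify $Z$ by finitely many smooth connected affine varieties $Z^\circ$, on each of which every leg is constant or avoids $S$. Stratify $C$ further by prescribing the orbit $O_j$ containing the $j$th modification. Each $O_j$ is an affine space bundle over a partial flag variety $\Fl_j$, and is closed exactly when $O_j=\Fl_j$. A stratum $C'$ is smooth over $\cB$ via both $h_0$ and $h_r$, of relative dimension $e=\dim Z^\circ+\sum_j\dim O_j$. By Leray--Hirsch,
\begin{equation}\label{e:LH}
M^i(C')=\rH^{i+2e}(C')(e),\qquad\rH^*(C')\cong H^\omega\ot\rH^*(Z^\circ)\ot\rH^*\Big(\prod_j\Fl_j\Big).
\end{equation}

Everything is defined over a finite field, and \eqref{e:LH} shows that $M^i(C')$ is finite-dimensional with weights at least $i$. By the long exact sequences, the same holds for every locally closed union $C'$ of strata. Let $M_{\mathrm{pure}}(C')$ be the sum over $i$ of the weight $i$ parts of $M^i(C')$. Since $H^\omega$ is pure, we may define
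\[
Q(C')=M_{\mathrm{pure}}(C')\Big/\sum_a(h_r^*a-h_0^*\phi a)\,M_{\mathrm{pure}}(C').
\]
For a closed union of strata $C''\subset C'$, the weight bound shows that restriction to $C'-C''$ is surjective on pure parts. We obtain an exact sequence
\begin{equation}\label{e:rex}
Q(C'')\to Q(C')\to Q(C'-C'')\to0 .
\end{equation}

\begin{lemma}\label{l:Q}
For a stratum $C'$, we have $Q^0(C')=0$ unless $Z^\circ$ is a point $y$ and $C'=C_y^{\min}$. In that case $\dim Q^0(C')\le1$.
\end{lemma}

\begin{proof}
By \eqref{e:LH}, $Q^0(C')$ is the degree $2e$ part of the ring
\[
\mathcal R=\rH^*_{\mathrm{pure}}(C')/(h_r^*a-h_0^*\phi a).
\]
This is an algebra over $\Lambda=\rH^*_{\mathrm{pure}}(Z^\circ)$, which vanishes in degrees above $\dim Z^\circ$ because $Z^\circ$ is affine. For $y\in Z^\circ$, \eqref{e:LH} identifies $\mathcal R/\Lambda_+\mathcal R$ with the analogous ring $\mathcal R_y$ for the fiber $C'_y$. We claim that in each degree
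\begin{equation}\label{e:claim}
\dim\mathcal R_y^i\le\dim\rH^i\Big(\prod_j\Fl_j\Big).
\end{equation}
Granting this, Nakayama's lemma shows that $\mathcal R$ vanishes above degree $\dim Z^\circ+2\sum_j\dim\Fl_j$. This is less than $2e$ unless $Z^\circ$ is a point and all $O_j$ are closed. In that case \eqref{e:claim} gives $\dim\mathcal R^{2e}\le1$.

To prove the claim, let $S'$ be a finite $\Fr$-stable set containing $S$ and the images of the legs. Put $R_{S'}=\bigotimes_{x\in S'}R_x$. Let $\mathcal U$ be the cohomology of the twisted product of the $O_j$, equivariant for the positive loop groups at $S'$. Restricting the first and last bundles to $S'$ gives homomorphisms $\iota_0,\iota_r:R_{S'}\to\mathcal U$. Through $\iota_0$, the ring $\mathcal U$ is free of finite rank, with fiber $\rH^*(\prod_j\Fl_j)$ at the origin. Moreover $\rH^*(C'_y)=H^\omega\ot_{R_{S'}}\mathcal U$.

The map $\mathcal U\to\mathcal R_y$ is surjective. Indeed, $H^\omega$ is generated by $R_{S'}$ and the $\sx_u$. In $\mathcal R_y$ we have $h_0^*\sx_{(\phi-1)u}=h_r^*\sx_u-h_0^*\sx_u$, which comes from $\mathcal U$ by Lemma \ref{l:loc}(1), and $\phi-1$ is invertible on $\HH$. Thus $\mathcal R_y$ is a quotient of
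\[
\ov{\mathcal U}=\mathcal U/(\iota_r(a)-\iota_0(\phi a)),
\]
where $a$ runs through homogeneous polynomial generators of $R_{S'}$.

The maps $\iota_0$ and $\iota_r$ agree on each subring $R^W\subset R_x$. This is because, for two lattices in the same bundle on a punctured disc, their reductions have the same class in $K$-theory, as comparison with a common sublattice shows. Since $\phi-1$ is invertible on $\bigoplus_xR^W_+$, this space maps to zero in $\ov{\mathcal U}$. As $\mathcal U$ is finite over $\bigotimes_xR^W$, the ring $\ov{\mathcal U}$ is finite-dimensional.

Now $\mathcal U$ is Cohen--Macaulay, and the number of relations equals its dimension. They therefore form a regular sequence. They have the same degrees as the generators of $R_{S'}$, so $\ov{\mathcal U}$ has the Hilbert series of $\rH^*(\prod_j\Fl_j)$. This proves \eqref{e:claim}.
\end{proof}

\subsubsection{Completion of the proof of Theorem \ref{t:proper}}
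The degree is Galois invariant, so it vanishes on the part of $M^0(C)$ of positive weight. So does the volume: $\theta\mapsto\Gamma_\theta$ is Galois equivariant, and each $\rH^i(\cB^\omega)$ is pure of weight $i$. By Lemma \ref{l:rel}, both functionals factor through $Q^0(C)$. By \eqref{e:rex} and Lemma \ref{l:Q}, this space is spanned by the images of finitely many spaces $Q^0(C_y^{\min})$, each of dimension at most one. On each of them the two functionals agree, by Lemma \ref{l:test}. \qed

\section{An example: division algebras}

We keep the notation of \S\ref{ss:introD}. By Theorem \ref{t:proper}, it suffices to evaluate \eqref{e:bal} for $\eta_j=c_n(\cP_j)$. First consider one lower modification $\cE_1\subset\cE_0$, with $\cP=\cE_0/\cE_1$ and $\eta=c_n(\cP)$.

\subsection{The constant term}
We claim that $\Gamma_\eta(1)=d(\cE_0)$. For $d\ge0$, choose $\cE_0\supset\cD$ such that $\cE_0/\cD$ is a sum of $d$ simple modules at distinct points outside $S$. The element $1\in\cD$ gives a section of $\cP$ on the fiber of $h_0$. Its zero scheme parametrizes the simple quotients of $\cE_0/\cD$, and consists of $d$ reduced points. Twisting by a line bundle of degree one increases both $d(\cE_0)$ and $\int c_n(\cP)$ by $n$. This gives the claim for all $d$.

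\subsection{The ramified places}
Near $x\in S$, a module $\cE$ is a periodic chain of lattices $\cE^i$ of rank $n$, with $\cE=\bigoplus_{i=1}^n\cE^i$. We have $R_x=\Qlbar[w_1,\dots,w_n]$, where $w_i=c_1(\cE^i/\cE^{i-1})$ and indices are taken modulo $n$. Let $R_{\le m}$ be the space of polynomials of degree at most $m$ in each variable.

\begin{lemma}\label{l:D}
We have $\ov\nabla_\eta=-\mathrm{id}$. The operator $A_{\eta,x}$ preserves the filtration of $K_x$ by the images of the $R_{\le m}$, and acts on the $m$th graded piece by $-m$.
\end{lemma}

\begin{proof}
Put $\cP^i=\cE_0^i/\cE_1^i$, and let $Z_i$ be the zero locus of the map of line bundles $\cP^{i-1}\to\cP^i$. This is Drinfeld's semistable local model: the fiber over $x$ is the simple normal crossings divisor $\sum_iZ_i$ \cite[\S4.4]{Gor}. By the snake lemma, $h_1^*w_i=h_0^*w_i-[Z_i]$.

The torus-fixed points of this fiber are indexed by the nonempty subsets $J=\{i:\text{the point lies on }Z_i\}$. Let $j^-$ be the last element of $J$ strictly before $j$ in the cyclic order. At the point $J$, the line $\cP^{j-1}$ has weight $w_{j^-}$. The divisor $Z_i$, for $i\in J$, has normal weight $w_i-w_{i^-}$. The tangent weights of $\bigcap_{i\in J}Z_i$ are $w_{j^-}-w_j$ for $j\notin J$. Let $\sigma_J$ be the permutation sending $w_i$ to $w_{i^-}$ for $i\in J$ and fixing the other variables.

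For $\psi\in R_x$, write $\psi(w-Z)-\psi(w)=\sum_iZ_i\psi_i(w,Z)$ with polynomials $\psi_i$. Then $A_{\eta,x}$ is induced by $A(\psi)=\sum_i\int_{Z_i}\eta\,\psi_i$. Localization on the smooth varieties $Z_i$ gives
\[
A(\psi)=-\sum_{i=1}^n\frac{w_i^n\,\partial_i\psi}{\prod_{j\ne i}(w_i-w_j)}+\sum_{|J|\ge2}(-1)^{|J|}(\sigma_J\psi-\psi)\prod_{j=1}^n\frac{w_{j^-}}{w_{j^-}-w_j}.
\]
Let $\psi\in R_{\le m}$ and let $w_i\to\infty$. In the second sum, the factor with $j=i$ is $O(w_i^{-1})$ and the other factors of the product are bounded. So this sum is $O(w_i^{m-1})$. The same bound holds for the terms of the first sum other than the $i$th, which is $-m\psi+O(w_i^{m-1})$. Since $A(\psi)$ is a polynomial, $A(\psi)+m\psi\in R_{\le m-1}$. This proves the second assertion.

For symmetric $\psi$ the second sum vanishes. By Lemma \ref{l:loc}(1) and localization on $\mathbf P^{n-1}$, the first sum represents $\ov\nabla_\eta\psi$. The elementary symmetric polynomials $e_i$ lie in $R_{\le1}$, so $A(e_i)=-e_i$.
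\end{proof}

The filtration $R_{\le m}$ is the one underlying the descent basis of Garsia and Stanton \cite{GS}. Its Rees ring $\bigoplus_m\rH^0((\mathbf P^1)^n,\mathcal O(m,\dots,m))$ is a normal toric ring, hence Cohen--Macaulay. It is therefore free over its $S_n$-invariants $\Qlbar[e_0,\dots,e_n]$, with fiber $\mathrm{gr}\,K_x$ at the origin. Let $\sigma$ be an $n$-cycle, and let $u$ record the polynomial degree. Only powers of $w_1\cdots w_n$ contribute to the trace of $\sigma$ on $R_{\le m}$, so
\begin{equation}\label{e:K}
\sum_mz^m\Tr(\sigma u^{\deg}\mid\mathrm{gr}_mK_x)=\prod_{i=0}^n(1-u^iz)\sum_{m\ge0}z^m\frac{1-u^{n(m+1)}}{1-u^n}=\prod_{i=1}^{n-1}(1-u^iz).
\end{equation}

\subsection{Proof of Theorem \ref{t:D}}
The duality $\cE\mapsto\mathcal Hom_{\mathcal O}(\cE,\omega_X)$ turns an upper modification into a lower modification of $\cD^{\mathrm{op}}$-modules, with quotient $(\cE_1/\cE_0)^\vee$. Since $\dim\cB=n^2(g-1)-\deg\cD$, it replaces $d(\cE)$ by $\frac2n\dim\cB-d(\cE)$. It permutes and negates the $w_i$, so it preserves $R_{\le m}$. Hence for every leg $\DD_j=-\mathrm{id}$, and $A_j$ acts on $\mathrm{gr}_mK$ by $b_j-m$.

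Put $s=(t_1+\cdots+t_r)/\log q$. The reciprocal of the denominator in \eqref{e:bal} is
\[
\det(1-q^{-s}\phi^{-1}\mid\HH)^{-1}=(1-q^{-s})\prod_{i=1}^n\zeta_X(s+i).
\]
Let $v$ be a ramified place. Then $\phi$ permutes the $K_x$ with $x\mid v$ cyclically. The reductive quotient of $\cG$ at $v$ is the multiplicative group of the degree $n$ extension of the residue field. So $\phi^{\deg v}$ acts on each $K_x$ as $q_v^{\deg}$ times an $n$-cycle. By \eqref{e:K} with $u=q_v^{-1}$ and $z=q_v^{-s}$, the numerator in \eqref{e:bal} is
\[
e^{\sum_jb_jt_j}\prod_{v\text{ ramified}}\ \prod_{i=1}^{n-1}(1-q_v^{-s-i}).
\]
The quotient is $e^{\sum_jb_jt_j}\zeta^*_\cD(s)$. Differentiating in $t_1,\dots,t_r$ proves the theorem. \qed

\end{document}
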